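\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tcf}{\operatorname{tcf}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\can}{{\mathrm{can}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal bounds for log singularities of almost minimal models}
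\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost minimal model of a log surface $(X,B)$ is the outcome of the $K_X$-MMP over a minimal model of $(X,B)$. Palka proved that it inherits $(1-r)$-log canonicity if all coefficients of $B$ are equal to $r$ and, in addition, $X$ is smooth or $r\leq\frac12$. We drop both hypotheses and compute, for every $r$, the optimal bound on log discrepancies of almost minimal models. For arbitrary boundaries $(1-r)$-log canonicity is inherited exactly when $r\leq \frac13$, and log canonicity is guaranteed exactly when $r\leq\frac12$. If $X$ is smooth or canonical, the two thresholds are $\frac12$ and $\frac1{\sqrt2}$. For uniform boundaries we extend Palka's theorem to its exact range. In particular, $(1-r)$-log canonicity is inherited for all $X$ if and only if $r<\frac6{11}$.
\end{abstract}

\maketitle

\section{Main results}

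We work over an algebraically closed field of any characteristic. The Minimal Model Program (MMP) improves the singularities of a log surface $(X,B)$, but it may spoil those of $X$. For log smooth surfaces with reduced boundary Miyanishi's almost minimal models \cite[2.3.11]{Miy} avoid this defect. Their version with half-integral boundary \cite{Pal19} became a basic tool in the theory of rational cuspidal curves. The general definition is due to Palka \cite{Pal}. If $\psi\colon (X,B)\to(\ov X,\ov B)$ is an MMP run and $f\colon X\to X'$ is the $K_X$-MMP over $\ov X$, then $f$ is the \emph{almost minimalization} of $\psi$ and $(X',f_*B)$ is an \emph{almost minimal model} of $(X,B)$. The model is \emph{of the second kind} if $\psi$ is also allowed to contract curves on which the log canonical divisor is trivial.

The surface $X'$ is at most as singular as $X$. However, $f$ need not be a $(K_X+B)$-MMP, so the singularities of the pair can deteriorate. We measure them by the total coefficient $\tcf$, that is, the supremum of the negatives of discrepancies of all divisors over the surface. A pair is $(1-r)$-lc if $\tcf\leq r$. The main theorem of \cite{Pal} concerns $(1-r)$-lc pairs with a \emph{uniform} boundary $B=rD$, $D$ reduced, such that $X$ is smooth or $r\leq\frac12$. It states that almost minimal models of the second kind are $(1-r)$-lc, that those of the first kind inherit the $(1-r)$-dlt property, and that for smooth $X$ and $\frac1r\in\mathbb N\cup\{\infty\}$ the intermediate models of $f$ can be chosen to be $(1-r)$-lc.

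Our first result has no hypothesis on the boundary or on the surface. For $r\in[0,1]\cap\Q$ let $\Phi(r)$ be the supremum of total coefficients of almost minimal models, of either kind, of all $(1-r)$-lc log surfaces $(X,B)$. Let $\Phi_\can(r)$ be the same supremum for $X$ with canonical singularities. The value $\infty$ means that some almost minimal model is not log canonical. Put $\rho_k=\frac{k}{2k+1}$ and $t_+=\max(t,0)$.

\begin{thm}[Arbitrary boundaries]\label{thm:A}
Let $r\in[0,1]\cap\Q$. Below $k,l,a,b$ are integers.
\begin{enumerate}[(1)]
\item If $r<\frac12$ then
\begin{equation}\label{eq:Phi}
\Phi(r)=r+\max_{0\leq l\leq k,\ \rho_k\leq r}\ \frac{k(2l+1)}{k+l+1}\Bigl((r-\rho_{k+1})_++(r-\rho_{l+1})_+\Bigr).
\end{equation}
We have $\Phi(\frac12)=1$, and this supremum is not attained. If $r>\frac12$ then $\Phi(r)=\infty$. In particular, $\Phi(r)=r$ if and only if $r\leq\frac13$.
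\item We have $\Phi_\can(r)=r$ for $r\leq\frac12$ and $\Phi_\can(r)=\infty$ for $r>\frac1{\sqrt2}$. If $\frac12<r<\frac1{\sqrt2}$ then
\begin{equation}\label{eq:Phican}
\Phi_\can(r)=1-\min_{a\geq b\geq 1}\Bigl((1-r)(a+b)-(1+r)\frac{ab}{a+2b}\Bigr),
\end{equation}
and this number lies strictly between $r$ and $1$.
\item Assume that $r\leq\frac13$, or that $X$ is canonical and $r\leq\frac12$. If $(X,B)$ is $(1-r)$-dlt then so are its almost minimal models of the first kind.
\end{enumerate}
Both suprema stay the same if only models of the first kind are counted, and $\Phi_\can$ stays the same if $(X,B)$ is required to be log smooth.
\end{thm}

For instance, $\Phi(r)=\frac32r-\frac16$ on $[\frac13,\frac25)$ and $\Phi_\can(r)=\frac{7r-2}{3}$ on $[\frac12,\frac7{11}]$. The graph of $\Phi_\can$ has infinitely many linear pieces, which accumulate at $\frac1{\sqrt2}$, see Remark \ref{rem:L}.

\begin{cor}
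Let $(X,B)$ be a log smooth surface. If the coefficients of $B$ are smaller than $\frac1{\sqrt2}$ then all its almost minimal models are Kawamata log terminal. This is false for every larger constant.
\end{cor}

\begin{proof}
A log smooth surface is $(1-r)$-lc if and only if its boundary coefficients are at most $r$. Now use Theorem \ref{thm:A}(2) and the last sentence of that theorem.
\end{proof}

Our second result extends each of the three parts of Palka's theorem. We denote by $\cf(X)$ the supremum of the negatives of discrepancies of exceptional divisors over $X$. Recall that $\cf(X)<\frac13$ if and only if $X$ is canonical. Put
\[
R=\{0\}\cup\bigcup_{m\geq2}\Bigl(\frac{2}{2m+1},\frac1m\Bigr]\cup\Bigl(\frac45,1\Bigr].
\]

\begin{thm}[Uniform boundaries]\label{thm:B}
Let $(X,rD)$ be a $(1-r)$-lc log surface, where $D$ is reduced and $r\in[0,1]\cap\Q$. Put $s=\cf(X)$, so that $s\leq r$.
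\begin{enumerate}[(1)]
\item All almost minimal models of $(X,rD)$, of either kind, are $(1-r)$-lc in each of the cases
\[
\text{\rm(a)}\ s<\tfrac13,\qquad \text{\rm(b)}\ s<\tfrac25\text{ and }r<1,\qquad \text{\rm(c)}\ s<\tfrac6{11}\text{ and }r<\tfrac23 .
\]
In particular, for $r<\frac6{11}$ no condition on $X$ is needed.
\item Assume that $X$ is canonical or $r\leq\frac12$. If $(X,rD)$ is $(1-r)$-dlt then so are its almost minimal models of the first kind.
\item Assume that $X$ is canonical and $r\in R$. Then for every decomposition of an almost minimalization of either kind into steps of a $K_X$-MMP all intermediate models are $(1-r)$-lc.
\end{enumerate}
These ranges are exact. If numbers $0\leq s\leq r$ satisfy none of {\rm(a)--(c)} then {\rm(1)} fails for some $(X,D)$ with $\cf(X)\leq s$, and for each $r\geq\frac6{11}$ some almost minimal model is not even log canonical. For each $r>\frac12$ part {\rm(2)} fails for some $X$ with $\cf(X)=\frac13$. For each $r\notin R$ part {\rm(3)} fails for some smooth $X$.
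\end{thm}

The case $r\leq\frac12$ of part (2) is Palka's, and we reprove it along the way. Examples 5.19 and 5.20 of \cite{Pal} show that for singular $X$ the bound $\frac12$ is optimal in the dlt statement. They violate the lc statement only for $r>\frac45$, and by Theorem \ref{thm:B} the true threshold there is $\frac6{11}$. The failure of (3) outside $R$ follows from Examples 5.24 and 5.26 of \cite{Pal}. What we add is that there are no other obstructions.

The proof in \cite{Pal} classifies the curves contracted in each step of $f$, which is practical only for uniform boundaries. We study instead a point of the final surface $X'$ and compare it with $X$ and with $\ov X$ simultaneously. Several local tools are borrowed. Inversion of adjunction along exceptional curves is a standard device for computing log canonical thresholds on du Val surfaces, see e.g.\ \cite{Kos}. Lemma \ref{lem:monomial} is an easy relative of the theorem of Kawakita \cite{Kaw} and Ishii \cite{Ish} on weighted blowups. Lemma \ref{lem:uniform_snc} and the rescaling used after it are close to the theory of level pairs of Keel--McKernan \cite[\S8.3]{KMc} and Lacini \cite[\S3.1]{Lac}.

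Section \ref{sec:prelim} collects the known results we use. In Section \ref{sec:critical} we localize the problem. Sections \ref{sec:uniform} and \ref{sec:arbitrary} contain the upper bounds for uniform and for arbitrary boundaries. In Section \ref{sec:examples} we construct the extremal examples and finish the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coefficients and MMP runs}

We follow the terminology of \cite{Pal}. A \emph{log surface} $(X,B)$ is a normal projective surface with a $\Q$-divisor $B$ with coefficients in $[0,1]$, such that $K_X+B$ is $\Q$-Cartier. For a birational morphism $Y\to X$ the \emph{log pullback} $B_Y$ is defined by requiring that $K_Y+B_Y$ is the pullback of $K_X+B$. For a prime divisor $v$ on $Y$ we denote by $\cf(v;X,B)$ its coefficient in $B_Y$, and we put $\ld=1-\cf$. The supremum of $\cf(v;X,B)$ over all $v$ is $\tcf(X,B)$. It is infinite as soon as it exceeds $1$. If $Y$ is the minimal resolution then $B_Y\geq0$ by the negativity lemma \cite[3.39]{KM}. Curves and their proper transforms are usually denoted by the same letter, and $(\ \cdot\ )_z$ is the local intersection number at a smooth point $z$.

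If $G_1,G_2$ cross normally at a point $z$ of a smooth surface $S$ and $c_1,c_2\leq1$ then
\begin{equation}\label{eq:snc}
\cf(v;S,c_1G_1+c_2G_2)\leq c_1+c_2-1\quad\text{for every $v$ centered at $z$.}
\end{equation}
A $(1-r)$-lc pair is \emph{$(1-r)$-dlt} if the exceptional curves of some log resolution have coefficients smaller than $r$. By \eqref{eq:snc} this is a local condition: every exceptional divisor with coefficient $r$ must be centered at a point where the pair is log smooth.

A \emph{partial MMP run of the first (second) kind} is a composition of contractions, between log surfaces, of $\Q$-Cartier curves on which the log canonical divisor is negative (non-positive). An \emph{MMP run} is a maximal partial run.

\begin{lem}[{\cite[2.13, 2.22, 3.2, 3.3, 3.11]{Pal}}]\label{lem:runs}
Let $(X,B)$ be a log canonical surface, $\psi\colon X\to\ov X$ a birational morphism onto a normal projective surface and $\ov B=\psi_*B$.
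\begin{enumerate}[(1)]
\item The morphism $\psi$ is a partial MMP run of the second kind if and only if each contracted curve $E$ is $\Q$-Cartier and $\cf(E;\ov X,\ov B)\leq\cf(E;X,B)$. The first kind is characterized by strict inequalities.
\item If $\psi$ is a partial run then $\cf(v;\ov X,\ov B)\leq\cf(v;X,B)$ for all $v$. Partial runs of the first kind preserve the $(1-r)$-dlt property.
\item If $\psi$ is a partial run then there is a unique $K_X$-MMP run $X\to X'$ over $\ov X$, and $K_{X'}$ is nef over $\ov X$.
\end{enumerate}
\end{lem}

\subsection{Surface singularities}

By $[b_1,\ldots,b_n]$ we denote a chain of smooth rational curves with self-intersection numbers $-b_1,\ldots,-b_n$, and $(2)_k$ stands for $k$ entries equal to $2$.

\begin{lem}\label{lem:sing}
Let $Z$ be the exceptional divisor of a resolution of a log canonical surface germ.
\begin{enumerate}[(1)]
\item $Z$ is snc, except possibly at the node of an irreducible nodal curve with coefficient $1$, through which no other component passes. For a log terminal germ $Z$ is an snc tree of smooth rational curves.
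\item Assume that the resolution is minimal and that the germ has coefficient $e\in(0,\frac6{11})$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $Z=[3,(2)_{k-1}]$ and $e=\rho_k$ for some $k\geq1$.
\item $e=\frac12$ and $Z$ is $[4]$, $[3,(2)_k,3]$, $[2,3,2]$, or a fork with a branching $(-2)$-curve and twigs $[2]$, $[2]$, $[3,(2)_k]$, in which the $(-3)$-curve is a tip. Here $k\geq0$. All components have coefficient $\frac12$, except for the two $(-2)$-tips in the last two types.
\end{enumerate}
\end{enumerate}
\end{lem}

Part (1) follows from the classification \cite[3.39, 3.40]{Kol}. Part (2) is contained in \cite[Proposition 10.1]{KMc}, cf.\ \cite[6.1, 6.2]{Pal}. It is a statement about weighted graphs, so it holds in every characteristic.

For $Z=Z_1+\ldots+Z_k=[3,(2)_{k-1}]$ the inverse of the matrix $(-Z_i\cdot Z_j)$ has entries
\begin{equation}\label{eq:inverse}
\frac{(2i-1)(k+1-j)}{2k+1},\qquad i\leq j.
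\end{equation}
Hence, if the boundary meets $Z$ once, in $Z_k$, and has coefficient $d$ there, then
\begin{equation}\label{eq:twig}
\cf(Z_i)=\frac{k+1-i+(2i-1)d}{2k+1}=d+\frac{(k+1-i)(1-2d)}{2k+1}.
\end{equation}

\subsection{Pairs on a smooth surface}

Let $z$ be a point of a smooth surface $S$. The next lemma is well known. We include a proof which is valid in every characteristic.

\begin{lem}[Inversion of adjunction]\label{lem:inv}
Let $G$ be a curve through $z$, smooth at $z$, let $\Delta\geq0$ be a $\Q$-divisor not containing $G$ and let $c\leq1$. If $(\Delta\cdot G)_z\leq1$ then $\cf(v;S,cG+\Delta)\leq c$ for every $v$ centered at $z$. If the first inequality is strict then so is the second.
\end{lem}

\begin{proof}
Since $\ord_v(G)\geq1$, it suffices to treat $c=1$. Blow up $z$. The exceptional curve $U$ has coefficient $m=\mult_z\Delta\leq1$. At $G\cap U$ the local intersection of $\Delta+mU$ with $G$ is at most $1$. At the other points of $U$ the local intersection of $\Delta$ with $U$ is at most $m\leq 1$. We conclude by induction on the number of blowups needed to extract $v$. For the strict version add to $\Delta$ a small multiple of another curve through $z$.
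\end{proof}

Given local coordinates $y_1,y_2$ at $z$ and coprime integers $a,b\geq0$, let $v_{a,b}$ be the \emph{monomial divisor}, along which $y_1$ and $y_2$ vanish to orders $a$ and $b$. For $a,b>0$ these are the divisors obtained by repeatedly blowing up nodes of the total transform of $G_1+G_2$, where $G_i=\{y_i=0\}$. We have $\ld(v_{a,b};S,0)=a+b$. For a $\Q$-divisor $H\geq0$ the function $h(a,b)=\ord_{v_{a,b}}(H)$ is a minimum of linear forms with non-negative coefficients. So it extends to a homogeneous, concave and non-decreasing function on $\mathbb R_{\geq0}^2$. Moreover,
\begin{equation}\label{eq:h}
h(1,1)=\mult_zH,\qquad h(a,b)\leq b\,(H\cdot G_1)_z,\qquad h(a,b)\leq a\,(H\cdot G_2)_z,
\end{equation}
whenever the respective intersection is proper.

\begin{lem}[Reduction to monomial divisors]\label{lem:monomial}
Let $\Delta=c_1G_1+c_2G_2+H$, where $H\geq0$ contains neither $G_1$ nor $G_2$ and $\mult_zH\leq1$. Let $c\leq1$. If $\cf(v;S,\Delta)\leq c$ for all monomial divisors centered at $z$ then the same holds for all divisors centered at $z$.
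\end{lem}

\begin{proof}
Blow up the centers of $v$ as long as they are nodes of the total transform of $G_1+G_2$. If $v$ is not monomial, we reach a center lying on the last exceptional curve $U$ and on no other component of this transform. Multiplicities of proper transforms do not increase, so $H\cdot U\leq1$. Lemma \ref{lem:inv} gives $\cf(v)\leq\cf(U)\leq c$.
\end{proof}

\section{Critical points of an almost minimalization}\label{sec:critical}

\begin{notation}\label{not:main}
Until the end of Section \ref{sec:arbitrary} we fix a $(1-r)$-lc log surface $(X,B)$ and a partial MMP run of the second kind $\psi\colon(X,B)\to(\ov X,\ov B)$. This includes runs of the first kind. We factor $\psi$ as
\[
X\xrightarrow{\ f\ }X'\xrightarrow{\ g\ }\ov X,
\]
where $f$ is the $K_X$-MMP over $\ov X$. Put $B'=f_*B$ and let $H$ be the part of $B'$ not contracted by $g$. Let $Y\to X$ and $Y'\to X'$ be the minimal resolutions and $\pi\colon Y\to Y'$ the induced morphism. For a divisor $v$ put
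\begin{gather*}
x_v=\cf(v;X,B),\qquad x'_v=\cf(v;X',B'),\qquad \bar x_v=\cf(v;\ov X,\ov B),\\
e_v=\cf(v;X,0),\qquad e'_v=\cf(v;X',0).
\end{gather*}
A point $p\in X'$ is \emph{critical} if it lies on $\Exc g$ and $f$ is not an isomorphism over $p$.
\end{notation}

We have $\bar x_v\leq x_v\leq r$, and we want to bound $x'_v$. Near a non-critical point $(X',B')$ is isomorphic to $(X,B)$ or to $(\ov X,\ov B)$. By Lemma \ref{lem:runs}(2) it is $(1-r)$-lc there, and it is $(1-r)$-dlt there if $(X,B)$ is $(1-r)$-dlt and $\psi$ is of the first kind. Thus only critical points matter.

\subsection{Comparison with $\ov X$}

\begin{lem}\label{lem:below}
We have $0\leq\ov B_{X'}\leq B'$, and a fiber of $g$ which meets the support of $\ov B_{X'}$ is contained in it. For every $g$-exceptional curve $E$ we have $(\ov B_{X'}-\bar x_EE)\cdot E\leq2\bar x_E$.
\end{lem}

\begin{proof}
The divisor $-\ov B_{X'}$ is numerically equivalent to $K_{X'}$ over $\ov X$, hence $g$-nef. The first sentence follows from the negativity lemma and from $\bar x_E\leq x_E$. Put $c=\bar x_E\in[0,1]$. Then
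\[
(\ov B_{X'}-cE)\cdot E=-(1-c)K_{X'}\cdot E-c\,(K_{X'}+E)\cdot E .
\]
Here $K_{X'}\cdot E\geq0$. The log pullback of $E$ to $Y'$ is effective, so adjunction on $Y'$ gives $(K_{X'}+E)\cdot E\geq-2$.
\end{proof}

Let $p$ be a smooth critical point. If $p$ is a node of an exceptional curve then by Lemma \ref{lem:sing}(1) we have $r=1$ and $B'=\ov B_{X'}$ near $p$. Otherwise $\Exc g$ is, near $p$, a smooth curve $E_1$ or a normal crossing of two curves $E_1,E_2$. Put $c_i=\bar x_{E_i}\leq r$ and $\beta_i=(H\cdot E_i)_p$. Lemma \ref{lem:below} gives
\begin{equation}\label{eq:beta}
\beta_1\leq2c_1\ \text{ for one curve},\qquad \beta_1+\beta_2\leq c_1+c_2\ \text{ for two curves}.
\end{equation}
The latter is the sum of the inequalities $\beta_1+c_2\leq2c_1$ and $\beta_2+c_1\leq2c_2$.

\subsection{Comparison with $X$}

For a singular point $p\in X'$ we denote by $W\subseteq Y'$ the reduced exceptional divisor over $p$, and by $w$ any of its components. The following lemma uses only that $f$ is a partial $K_X$-MMP run.

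\begin{lem}\label{lem:blocks}
Let $p\in X'$ be a singular point over which $f$ is not an isomorphism. Then $e_w>e'_w\geq0$, and $Y\to X$ contracts $w$ to a non-canonical point. In particular, if $X$ is canonical then no such $p$ exists.
\end{lem}

\begin{proof}
We have $K_X=f^*K_{X'}+A$, where $A\geq0$ is $\Q$-Cartier and its support contains $f^{-1}(p)$. Hence $e_w-e'_w=\ord_w(A)>0$. The minimality of $Y'$ gives $e'_w\geq0$. Curves on $X$ have $e=0$, so $w$ is exceptional over $X$.
\end{proof}

For a singular critical point $p$, a \emph{block} is a connected component of the exceptional divisor of $Y\to X$ which contains some $w$. If $\cf(X)<\frac6{11}$ then the blocks are listed in Lemma \ref{lem:sing}(2). Note that for $r<1$ the surfaces $X$, $X'$, $\ov X$ are log terminal, hence $\Q$-factorial.

\begin{lem}\label{lem:above}
Let $r<1$ and let $p$ be a singular critical point. Let $\Delta$ be a boundary on $X$ with coefficients at most $\frac12$, such that $\cf(w;X,\Delta)\leq\frac12$ for all $w$. Put $\Delta'=f_*\Delta$ and assume that on $Y'$ the support of $W+\Delta'$ is snc near $W$. Then $\cf(w;X',\Delta')\leq\cf(w;X,\Delta)$ for all $w$.
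\end{lem}

\begin{proof}
We work near $W$. The divisor $\Gamma=\pi_*\Delta_Y$ has snc support and coefficients at most $\frac12$. By \eqref{eq:snc} the $\pi$-exceptional curves have non-positive coefficients over $(Y',\Gamma)$. Since $\Delta_Y\geq0$, we get $K_Y+\Delta_Y=\pi^*(K_{Y'}+\Gamma)+A$ with $A\geq0$ and $\pi$-exceptional. By Lemma \ref{lem:blocks} the left side is trivial on $w$, so $(K_{Y'}+\Gamma)\cdot w\leq0$. Thus $\Gamma-\Delta'_{Y'}$ is supported on $W$ and is non-positive on each $w$. By the negativity lemma it is effective.
\end{proof}

\section{Almost minimalization for uniform boundaries}\label{sec:uniform}

In this section $B=rD$ with $D$ reduced, and $D'=f_*D$. For $r=0$ the morphism $f$ is a partial MMP run on $(X,B)$ and Theorem \ref{thm:B} is clear, so let $r>0$.

\subsection{The final model}

\begin{lem}\label{lem:uniform_snc}
Let $p$ be a critical point. If $p$ is singular, assume that $r<1$. Then either $B'=\ov B_{X'}$ near $p$, or the reduced preimage of $D'\cup\{p\}$ on $Y'$ is snc over $p$. The first case does not occur if $\psi$ is of the first kind.
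\end{lem}

\begin{proof}
The last assertion follows from Lemma \ref{lem:runs}(1). Assume that $B'\neq\ov B_{X'}$ near $p$. Let $p$ be smooth. Then some $c_i$ in \eqref{eq:beta} is smaller than $r$, and the $\beta_i$ are integral multiples of $r$. For one curve we get $\beta_1\leq r$, and for two curves we get $p\notin H$. So $D'$ is snc at $p$.

Let $p$ be singular. Let $\ov Y\to\ov X$ be the minimal resolution, $\ov T$ its exceptional divisor over $g(p)$, and $\ov D\subseteq\ov Y$ the proper transform of $\psi_*D$. The point $g(p)$ is singular, because $K_{X'}$ is $g$-nef, which gives $\cf(E;\ov X,0)\geq0$ for all $g$-exceptional $E$. Since $Y'$ dominates $\ov Y$, it suffices to show that $\ov T+\ov D$ is snc near $\ov T$. Suppose that this fails at a point $z$. For a component $G$ of $\ov T$ we have
\begin{equation}\label{eq:res}
(\ov B_{\ov Y}-\bar x_GG)\cdot G=2\bar x_G+(G^2+2)(1-\bar x_G)\leq2\bar x_G\leq 2r.
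\end{equation}
So \eqref{eq:beta} holds at $z$. Its left side is at least $2r$, hence all inequalities involved are equalities. Thus the components of $\ov T$ through $z$ are $(-2)$-curves with $\bar x=r$, and they meet the rest of $\ov B_{\ov Y}$ only at $z$. As $\ov B$ passes through $g(p)$, all components of $\ov T$ have $\bar x>0$. Therefore $\ov T$ has no other components, and $g(p)$ is canonical. The $g$-exceptional curves over $g(p)$ are then components of $\ov T$, so they have $\bar x=r$. This gives $B'=\ov B_{X'}$ near $p$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1),(2)]
By Lemma \ref{lem:uniform_snc} both claims hold at smooth critical points. By Lemma \ref{lem:blocks} this settles the case of canonical $X$. In the remaining cases $r<1$. Let $p$ be a singular critical point. We may assume that $W+D'$ is snc near $W$. By \eqref{eq:snc} it is enough to show that $x'_w\leq r$ for all $w$, with strict inequalities in part (2).

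\smallskip
\emph{Case $r\leq\frac12$.} Lemma \ref{lem:above} with $\Delta=B$ gives $x'_w\leq x_w\leq r$. If $(X,B)$ is $(1-r)$-dlt then $x_w<r$. This proves (2), and (1) for $r\leq\frac12$.

\smallskip
\emph{Case $s<\frac25$.} Every block is $[3]$, so on $Y$ the curves $w$ are disjoint $(-3)$-curves. From $x_w=\frac13(1+rD\cdot w)\leq r<1$ we get $D\cdot w\leq1$ on $Y$. Since $e'_w<e_w=\frac13$, on $Y'$ we have $w^2=-2$. Hence $\pi$ is an isomorphism over all points of $w$ but one. Away from that point $w$ meets $D'$ at most once and does not meet $W-w$. Thus $w$ meets the rest of the snc divisor $W+D'$ at most twice, and $(K_{Y'}+r(W+D'))\cdot w\leq0$. The negativity lemma gives $x'_w\leq r$.

\smallskip
\emph{Case $s<\frac6{11}$ and $\frac12<r<\frac23$.} We claim that $\cf(U;X,\frac12D)\leq\frac12$ for each component $U$ of each block $Z$. If $D$ does not meet $Z$, this follows from Lemma \ref{lem:sing}(2). Assume that $D$ meets $Z$ and put $o_U=\ord_U(D)$. The number $-U^2o_U$ is the sum of $D\cdot U$ and of the values of $o$ on the neighbors of $U$ in $Z$.

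Suppose that $Z$ is as in Lemma \ref{lem:sing}(2b). If $D$ meets a component $U$ with $e_U=\frac12$ then $o_U\geq\frac14$. Otherwise $D$ meets one of the two $(-2)$-tips $U',U''$. Their common neighbor $U$ has $e_U=\frac12$ and $3o_U\geq o_{U'}+o_{U''}\geq\frac12+o_U$, so again $o_U\geq\frac14$. Hence $r\geq x_U\geq\frac12+\frac r4$, which contradicts $r<\frac23$.

Thus $Z=Z_1+\ldots+Z_k=[3,(2)_{k-1}]$. Suppose that $D$ meets $Z_i$, where $j:=k+1-i\geq2$. By \eqref{eq:inverse}
\[
(2k+1)(x_{Z_i}-r)\geq j+r\bigl(j(2i-1)-(2i+2j-1)\bigr)\geq j-r(j+1)>0,
\]
which is impossible. Similarly, $D\cdot Z_k\geq2$ would give $(2k+1)(x_{Z_k}-r)\geq1+r(2k-3)>0$. So $D\cdot Z=D\cdot Z_k=1$, and the claim follows from \eqref{eq:twig}.

Now Lemma \ref{lem:above} applies to $\Delta=\frac12D$ and gives $e'_w+\frac12\ord_w(D')\leq\frac12$. Since $e'_w\geq0$ and $2r\geq1$, we obtain $x'_w=e'_w+r\ord_w(D')\leq r$.
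\end{proof}

\subsection{Intermediate models}

\begin{lem}\label{lem:blowup}
Let $r\in R$. Let $D$ be a reduced divisor on a smooth surface $S$, such that $(S,rD)$ is $(1-r)$-lc. Let $S_1\to S$ be the blowup of a point, with exceptional curve $U$. Then $(S_1,r(D+U))$ is $(1-r)$-lc.
\end{lem}

\begin{proof}
Put $m=D\cdot U$. We have $rm-1\leq r$. In case of equality $r(D+U)$ is the log pullback of $rD$, so assume that $r(m-1)<1$. Let $z\in U$. By Lemma \ref{lem:inv} we may assume that $r(D\cdot U)_z>1$. Then $(D\cdot U)_z=m\geq2$ and $m-1<\frac1r<m$. Since $r\in R$, in fact $\frac1r<m-\frac12$, and $r>\frac45$ if $m=2$.

Put $m_1=\mult_zD$. If $m_1=m$ then the blowup of $z$ extracts a curve whose coefficient over $(S,rD)$ is $2rm-2>r$. So $m_1\leq m-1$. If $m=2$ then $D$ has an ordinary cusp on $S$, and the third blowup of its log resolution gives the coefficient $6r-4>r$. So $m\geq3$.

Blow up $z$. The new curve $U_1$ has coefficient $r(m_1+1)-1\leq r$ over $(S_1,r(D+U))$. Hence it suffices to check that $r(D+U+U_1)$ is $(1-r)$-lc along $U_1$. Away from $U$ this follows from Lemma \ref{lem:inv}, as $rD\cdot U_1=rm_1<1$. At $U\cap U_1$ the local intersection numbers of $D$ with $U$ and with $U_1$ add up to at most $m$. One of them is at most $\lfloor m/2\rfloor\leq m-2$. The corresponding curve meets the rest of the boundary with local intersection number at most $r(m-1)<1$, so Lemma \ref{lem:inv} applies again.
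\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
Let $X\to X_1\to X'$ be an intermediate model. By Lemma \ref{lem:blocks} the morphism $X\to X_1$ is an isomorphism over the singular points of $X_1$, and $f$ is an isomorphism over those of $X'$. So we only need to consider a smooth point of $X_1$ lying over a smooth point of $X'$. Near it $X_1$ is an open subset of an iterated blowup of the smooth locus of $X'$. Since $(X',rD')$ is $(1-r)$-lc by part (1), the claim follows from Lemma \ref{lem:blowup} by induction.
\end{proof}

\section{Almost minimalization for arbitrary boundaries}\label{sec:arbitrary}

We return to an arbitrary boundary $B$ as in Notation \ref{not:main}.

\subsection{Smooth critical points}

\begin{prop}\label{prop:smooth_half}
If $r\leq\frac12$ and $v$ is centered at a smooth critical point then $x'_v\leq r$. The inequality is strict if $\psi$ is of the first kind.
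\end{prop}

\begin{proof}
In the case of two curves number them so that $\beta_1\leq\beta_2$. In both cases \eqref{eq:beta} shows that the local intersection of $B'-x_{E_1}E_1$ with $E_1$ is at most $2r\leq1$. If $\psi$ is of the first kind then $c_i<r$, so it is smaller than $1$. Apply Lemma \ref{lem:inv}.
\end{proof}

Put $\eps=1-r$ and
\[
L(a,b)=\eps(a+b)-(1+r)\frac{ab}{a+2b},\qquad L_1=L(1,1)=\frac{7\eps-2}{3}=\eps-\frac23(2r-1).
\]

\begin{rem}\label{rem:L}
A direct computation gives
\begin{equation}\label{eq:L}
(a+2b)L(a,b)=\eps\,(a-\sqrt2\,b)^2+(4+2\sqrt2)\Bigl(\frac1{\sqrt2}-r\Bigr)ab.
\end{equation}
So for $r<\frac1{\sqrt2}$ the function $L$ is positive and homogeneous of degree $1$. It attains a positive minimum $L_{\min}$ on the integer pairs $a\geq b\geq1$, necessarily at a coprime pair. For $r>\frac12$ we have $L_{\min}\leq L_1<\eps$. At $r=\frac1{\sqrt2}$ the values of $L$ on these pairs are positive and their infimum is $0$. Hence $L_{\min}$, as a function of $r$, has infinitely many linear pieces.
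\end{rem}

\begin{prop}\label{prop:smooth}
If $\frac12<r<\frac1{\sqrt2}$ and $v$ is centered at a smooth critical point $p$ then $x'_v\leq1-L_{\min}$.
\end{prop}

\begin{proof}
We use \eqref{eq:beta}, \eqref{eq:h} and the fact that $(X',\ov B_{X'})$ is $\eps$-lc. Put $m=\mult_pH$.

\smallskip
\emph{Two exceptional curves.} Take $G_i=E_i$. We have $m\leq\min(\beta_1,\beta_2)\leq r$, so by Lemma \ref{lem:monomial} we may assume that $v=v_{a,b}$, and by symmetry that $a\geq b$. Put $h=h(a,b)$. Then $h\leq b\beta_1$, $h\leq a\beta_2$ and $h\leq h(a,a)=am$. The blowup of $p$ gives $c_1+c_2+m-1\leq r$. Therefore
\[
h\Bigl(\frac1b+\frac2a\Bigr)\leq\beta_1+\beta_2+m\leq c_1+c_2+m\leq1+r,
\]
and $\ld(v;X',B')\geq\eps(a+b)-h\geq L(a,b)$.

\smallskip
\emph{One exceptional curve.} Write $E=E_1$ and $c=c_1$. We show that $\ld(v;X',rE+H)\geq L_1$.

First we reduce to monomial divisors. Put $F_0=E$ and blow up the successive centers of $v$, obtaining curves $F_1,F_2,\ldots$. Stop at the first $j\geq1$ for which $v=F_j$ or the center of $v$ is $F_{j-1}\cap F_j$. The $j$ points blown up lie on the proper transforms of a smooth germ $G_1$ transversal to $G_2:=E$. For these coordinate curves $F_i=v_{i,1}$, and the monomial divisors at $F_{j-1}\cap F_j$ are monomial at $p$. Let $m'$ be the multiplicity of the proper transform of $H$ at the last point blown up, and $m''$ its multiplicity at $F_{j-1}\cap F_j$. Then $m''\leq m'$, and $m'+m''$ is at most the local intersection of $H$ with $F_{j-1}$ at the former point, which is at most $\beta_1\leq2$. So $m''\leq1$, and by Lemma \ref{lem:monomial} we may assume that $v=v_{a,b}$.

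Put $\lambda(t)=t+\eps-h(t,1)$, so that $\ld(v;X',rE+H)=b\lambda(a/b)$. The function $\lambda$ is convex and $\lambda(0)=\eps$. We have
\begin{align}
h(t,u)&\leq2ct&&\text{for real }t,u\geq0,\label{eq:one1}\\
h(i,j)&\leq i+(1-c)j-\eps&&\text{for coprime }i,j\geq1.\label{eq:one2}
\end{align}
The second inequality expresses the $\eps$-log canonicity of $cE+H$. Let $t=a/b$.

If $t\leq\frac23$ then \eqref{eq:one1} gives $\lambda(t)\geq\eps-(2r-1)t\geq L_1$.

If $t\geq1$, put $i=\lfloor t\rfloor$ and $\omega=\eps-\lambda(i)$. By \eqref{eq:one1} $\omega/i\leq2c-1$, and by \eqref{eq:one2} $\omega\leq r-c$. Eliminating $c$ we get $\omega/i\leq\frac{2r-1}{2i+1}$. By convexity
\[
\lambda(t)\geq\eps-\frac{\omega}{i}\,t\geq\eps-(2r-1)\frac{i+1}{2i+1}\geq L_1.
\]

If $\frac23<t<1$ then $b\geq4$, so it suffices to show that $\lambda(t)\geq\frac14L_1=\frac{7\eps-2}{12}$. Adding \eqref{eq:one1} and \eqref{eq:one2} for the pair $(1,2)$ we get $h(1,2)\leq1+\frac r2$. Hence $h(t,1)\leq h(t,2t)\leq t(1+\frac r2)$, and for $t\leq\frac34$ we obtain
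\[
\lambda(t)\geq\eps-\frac{3r}8=\frac{11\eps-3}{8}.
\]
For $t\geq\frac34$ we eliminate $c$ from $h(t,1)\leq2ct$ and $h(t,1)\leq h(1,1)\leq1+r-c$. This gives
\[
\lambda(t)\geq t+\eps-(1+r)\frac{2t}{2t+1}\geq\frac{32\eps-9}{20},
\]
because the middle expression increases for $t\geq\frac34$. Since $\eps>\frac27$, both lower bounds exceed $\frac{7\eps-2}{12}$.
\end{proof}

\subsection{Singular critical points}

\begin{prop}\label{prop:singular}
Let $r\leq\frac12$ and let $p$ be a singular critical point.
\begin{enumerate}[(1)]
\item For every $v$ centered at $p$ we have $x'_v\leq\max(r,\max_wx'_w)<2r$.
\item If $r<\frac12$ then each $x'_w$ is at most the right side of \eqref{eq:Phi}.
\end{enumerate}
\end{prop}

The proof takes the rest of this section. Note that $r>0$ by Lemma \ref{lem:blocks}. Let $T\subseteq Y'$ be the reduced exceptional divisor over $g(p)$. It is an snc tree of smooth rational curves containing $W$. If $H$ misses the fiber $g^{-1}(g(p))$ then $B'_{Y'}$ is supported on $T$ near $W$. Lemma \ref{lem:above} gives $x'_w\leq x_w\leq r$, and we are done by \eqref{eq:snc}. So we assume that $H$ meets this fiber. By Lemma \ref{lem:below} we have $x_E\geq\bar x_E>0$ for all its components $E$.

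We claim that $G^2\leq-2$ for all components $G$ of $T$. Let $U\subseteq T$ be exceptional over a point $p'\in X'$. If $f$ is an isomorphism over $p'$ then $e'_U<x'_U=x_U$, because $B'$ passes through $p'$. Otherwise $e'_U<e_U\leq x_U$ by Lemma \ref{lem:blocks}. In both cases $e'_U<\frac12$. A $(-1)$-curve in $T$ would be the proper transform of a $g$-exceptional curve $E$. It would meet at most two other components of $T$, since after its contraction the exceptional divisor is still snc. Then $K_{X'}\cdot E<-1+\frac12+\frac12=0$, which is impossible. This proves the claim. As in \eqref{eq:res} we get
\begin{equation}\label{eq:concave}
(\ov B_{Y'}-\bar x_GG)\cdot G\leq2\bar x_G\quad\text{for all components $G$ of $T$.}
\end{equation}

For a point $z\in G$ let $T(G,z)$ be the subtree formed by the components which can be reached from $G$ without crossing $z$. Define the \emph{slope}
\[
\sigma(G,z)=\bigl((\ov B_{Y'}-\bar x_GG)\cdot G\bigr)_z-\bar x_G .
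\]

\begin{lem}[Slopes]\label{lem:slope}
Let $N$ be the number of components of $T(G,z)$. Then $\bar x_G\geq N\sigma(G,z)$. If $\sigma(G,z)>0$ then $T(G,z)$ is a chain beginning with $G$, and all its components have $\bar x\geq\sigma(G,z)$.
\end{lem}

\begin{proof}
Since $\ov B_{Y'}\geq0$, we may assume that $\sigma_G:=\sigma(G,z)>0$. Take $G$ as the root of $T(G,z)$. For a child $V$ of $U$ put $\sigma_V=\bar x_U-\bar x_V$. By \eqref{eq:concave} each vertex $U$ satisfies
\begin{equation}\label{eq:children}
\bar x_U\geq\sigma_U+\sum_{V\text{ a child of }U}\bar x_V .
\end{equation}
In particular $\bar x_U\geq\sigma_U$. So for a child $V$ of $U$ we get $\sigma_V\geq\sigma_U+\sum\sigma_{V'}$, where $V'$ runs over the other children of $U$; dropping the terms $\bar x_{V'}\geq 0$ instead, we get $\sigma_V\geq\sigma_U$. Thus all $\sigma_U$ are at least $\sigma_G>0$. Two distinct children would satisfy $\sigma_V>\sigma_{V'}>\sigma_V$. Hence the tree is a chain, and \eqref{eq:children} gives $\bar x_G\geq N\sigma_G$.
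\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:singular}(1)]
For a component $G$ of $T$ put $t_G=x'_G-\bar x_G=\ord_G(B'-\ov B_{X'})$. Let $\Delta$ be the $\psi$-exceptional part of $B$. Then $\Delta'=B'-H$, and Lemma \ref{lem:above} applies to $\Delta$. As $\bar x_E>0$ for the exceptional curves through $p$, we get
\[
t_w<\ord_w(\Delta')\leq\cf(w;X',\Delta')\leq\cf(w;X,\Delta)\leq r.
\]
Hence $x'_w<2r\leq1$. The components of $T-W$ meeting $W$ are curves on $X'$, so they have $x'\leq r$ and $t\leq r$.

Let $v$ be centered at a point $z\in W$. By Lemma \ref{lem:inv} it suffices to find a component $G$ of $T$ through $z$ with
\begin{equation}\label{eq:goal}
\bigl((B'_{Y'}-x'_GG)\cdot G\bigr)_z\leq1 .
\end{equation}
If only one component passes through $z$, this follows from \eqref{eq:concave}. Otherwise name the two components $G,G'$ so that $\sigma:=\sigma(G,z)\leq\sigma(G',z)$. The left side of \eqref{eq:goal} equals $\sigma+\bar x_G+t_{G'}$, so it is enough to show that $t_{G'}\leq M:=\frac12-\sigma$.

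This is clear if $\sigma\leq0$. If $\sigma>0$ then Lemma \ref{lem:slope}, applied on both sides of $z$, shows that $T$ is a chain all of whose components have $\bar x\geq\sigma$. Thus $M\geq0$, and $t_E\leq M$ for the components $E$ of $T-W$ meeting $W$. Let $\nu_w\leq2$ be the number of neighbors of $w$ in $T$. The divisor $\sum t_GG$ is trivial on each $w$, so
\[
\Bigl(\sum_{w'\subseteq W}(M-t_{w'})w'\Bigr)\cdot w=M(w^2+\nu_w)-\sum_{E}(M-t_E)\,E\cdot w\leq0 .
\]
By the negativity lemma $t_w\leq M$ for all $w$. In particular $t_{G'}\leq M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:singular}(2)]
\emph{Step 1: the shape of $W$.} Since $r<\frac12$, every block is a chain $[3,(2)_{j-1}]$ with $\rho_j\leq r$. Some curve on $X$ is contracted to $p$. By Lemma \ref{lem:blocks} it is not a component of $W$, so $\pi$ blows up some point $q\in W$.

A component of $W$ which contains a center of $\pi$ must be a $(-2)$-curve on $Y'$ and the $(-3)$-tip of its block on $Y$. In particular it contains only one center, counting infinitely near ones. Let $w\ni q$, and consider the components of $W$ which can be reached from $w$ inside $W$ without crossing $q$. If one of them, other than $w$, contained a center, then the nearest such component would be a second $(-3)$-curve in the block of $w$. So there is none, and all these components lie in the block of $w$.

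It follows that $W=w_1+\ldots+w_n$ is a chain of $(-2)$-curves and that $q$ is the only center on it. We can write $n=k+l$, where $0\leq l\leq k$ and $\rho_k\leq r$, so that $q=w_k\cap w_{k+1}$ if $l>0$, and $w_k$ is the only component of $W$ through $q$ if $l=0$. Let $Y_1\to Y'$ be the blowup of $q$ and $F$ its exceptional curve. The morphism $Y\to Y_1$ is an isomorphism near the proper transform of $W$. Note that $x_F\geq0$, because $F$ is a curve on $Y$.

\smallskip
\emph{Step 2: a formula for $x'-x$.} Put $\Gamma=\pi_*B_Y$ and $\delta=\mult_q\Gamma-1-x_F$. The direct image of $K_Y+B_Y$ on $Y_1$ is the pullback of $K_{Y'}+\Gamma$ minus $\delta F$, and it is trivial on each $w_i$. So $(K_{Y'}+\Gamma)\cdot w_i$ equals $\delta$ if $q\in w_i$, and $0$ otherwise. Near $W$ we have $B'_{Y'}-\Gamma=\sum(x'_{w_i}-x_{w_i})w_i$. The inverse of the matrix $(-w_i\cdot w_j)$ has entries $\frac{i(n+1-j)}{n+1}$ for $i\leq j$. Therefore
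\begin{equation}\label{eq:jump}
x'_{w_i}=x_{w_i}+\gamma_i\delta,\qquad
\gamma_i=\begin{cases}\frac{i(2l+1)}{n+1}&\text{for }i\leq k,\\[3pt] \frac{(n+1-i)(2k+1)}{n+1}&\text{for }i>k.\end{cases}
\end{equation}
Since $l\leq k$, we have $0<\gamma_i\leq\gamma_k=\frac{k(2l+1)}{k+l+1}$. As $x_{w_i}\leq r$, it remains to prove that
\begin{equation}\label{eq:delta}
\delta\leq(r-\rho_{k+1})_++(r-\rho_{l+1})_+ .
\end{equation}

\smallskip
\emph{Step 3: the bound on $\delta$.} Put $\xi=x-\bar x\geq0$. Since $\mult_q\ov B_{Y'}=1+\bar x_F$, we have
\[
\delta=\sum_{G\ni q}\xi_G-\xi_F,
\]
where $G$ runs over the one or two components of $T$ through $q$. Put $j=k$ for $G=w_k$, and $j=l$ for the other component, if there is one. Then \eqref{eq:delta} follows from the inequalities
\begin{equation}\label{eq:xi}
\xi_G\leq(r-\rho_{j+1})_++\tfrac12\xi_F ,
\end{equation}
which we now prove. The tree $T(G,q)$ contains exactly $j$ components of $W$.

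Assume that it has no other components. On $Y_1$ it becomes a chain $[3,(2)_{j-1}]$, and $F$ is the only other curve exceptional over $\ov X$ which meets it. The difference between the direct image of $B_Y$ and $\ov B_{Y_1}$ has coefficients $\xi$ and is trivial on this chain. By \eqref{eq:inverse} $\xi_G=\rho_j\xi_F$, which gives \eqref{eq:xi}.

Assume now that $T(G,q)$ has at least $j+1$ components. A local intersection number is at least the multiplicity, so $\sigma(G,q)\geq1+\bar x_F-2\bar x_G$. Lemma \ref{lem:slope} and $\bar x_G\geq0$ give $\bar x_G\geq(j+1)(1+\bar x_F-2\bar x_G)$. Since $x_F\geq0$, we obtain
\[
\bar x_G\geq\rho_{j+1}(1+\bar x_F)\geq\rho_{j+1}(1-\xi_F).
\]
Together with $x_G\leq r$ this gives \eqref{eq:xi}.
\end{proof}

\section{Examples and a discussion of assumptions}\label{sec:examples}

\subsection{The construction}\label{ssec:construction}

All examples follow one pattern, with $r>0$. We take a projective surface $\ov X$ which is smooth away from a point $o$, where $o$ is du Val or smooth. We choose a resolution $Y\to\ov X$ with exceptional divisor $T$ over $o$. We obtain $X$ by contracting some disjoint chains in $T$ whose components have self-intersection numbers at most $-2$. By \cite{Art} $X$ is projective with rational singularities, hence $\Q$-factorial. Let $\psi\colon X\to\ov X$ be the induced morphism.

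The boundary consists of components of $T$ and of \emph{curvettes}. A curvette of a component $G$ is a curve on $Y$ which meets $T$ once, transversally, at a general point of $G$. If $Y\to\ov X$ is toric then curvettes exist: take closures of general cosets of the one-parameter subgroup corresponding to $G$. After blowing up away from $T$ we may assume that $T$ and the curvettes form an snc divisor. Then the singularities of $(X,B)$ can be read off on $Y$, and Lemma \ref{lem:runs}(1) tells whether $\psi$ is a partial MMP run.

Finally, we add to the boundary the divisor $rA$, where $A\subseteq\ov X\setminus\{o\}$ is a general member of a sufficiently ample linear system. This changes nothing over $o$, and it makes $K_{\ov X}+\ov B$ ample. So a partial run $\psi$ becomes maximal, also among runs of the second kind. We omit $A$ from the notation.

If $o$ is du Val, the curves contracted by $Y\to X$ will be components of the minimal resolution of $o$. Contracting them on that resolution gives a surface $X'$ which is crepant over $\ov X$. The curves contracted by $X\to X'$ have $e'<0$, so by Lemma \ref{lem:runs} this morphism is the almost minimalization.

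\subsection{Uniform boundaries}

\begin{ex}[Failure of Theorem \ref{thm:B}(1),(2)]\label{ex:uniform}
Write the exceptional divisor of the minimal resolution of $o$ as $D+W$. Let $Y$ be the blowup of one of its nodes $q$, and let $X$ be the contraction of the proper transform of $W$. The components of $D$ have $\bar x=0$ and the new curve has $\bar x=-1$, so $\psi$ is an MMP run of the first kind on $(X,rD)$.
\begin{enumerate}[(i)]
\item Let $o$ be of type $\mathrm E_7$ and let $D$ be the tip of the longest twig. Let $q$ be the point where this twig meets the branching curve $w$. The blocks are $[2,3,2,2]$, disjoint from $D$, and $[3,2]$, which meets $D$ in the $(-2)$-curve. So $\cf(X)=\frac6{11}$, and by \eqref{eq:twig} the pair $(X,rD)$ is $(1-r)$-lc for $r\geq\frac6{11}$. The divisor $W$ is of type $\mathrm E_6$ and $x'_w=2r>1$.
\item Let $o$ be of type $\mathrm D_5$ and let $D$ be one of the two short twigs. Let $q$ be the point where the long twig meets the branching curve $w$. There are two blocks $[3,2]$, so $\cf(X)=\frac25$. We have $x_w=\frac{2+2r}5$, and $(X,rD)$ is $(1-r)$-lc for $r\geq\frac23$. The divisor $W$ is of type $\mathrm A_4$ and $x'_w=\frac65r>r$.
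\item Let $o$ be of type $\mathrm D_4$, let $D$ be the sum of the three tips and let $r=1$. The only block is $w=[3]$, so $\cf(X)=\frac13$. We have $x_w=1$ and $x'_w=\frac32$.
\item Let $o$ be of type $\mathrm A_3$, let $D$ be the sum of the two tips and let $r>\frac12$. Again the only block is $w=[3]$. We have $x_w=\frac{1+r}3<r$ and $x'_w=r$. So $(X,rD)$ is $(1-r)$-dlt and $(X',rD')$ is not.
\end{enumerate}
\end{ex}

\begin{ex}[Failure of Theorem \ref{thm:B}(3), after {\cite[5.24, 5.26]{Pal}}]\label{ex:intermediate}
Let $r\notin R$. Then $\frac12<r\leq\frac45$, or $\frac1m<r\leq\frac2{2m-1}$ for some $m\geq3$. Let $o$ be a smooth point. In the first case let $\ov D$ have an ordinary cusp at $o$. In the second let it have $m$ smooth, pairwise simply tangent branches at $o$. Let $X$ be the minimal log resolution and $D$ the reduced total transform of $\ov D$. The exceptional curves have $\bar x=2r-1,\,3r-2,\,6r-4$, respectively $\bar x=rm-1,\,2rm-2$. These numbers are at most $r$, so $\psi=f$ is an MMP run of the second kind on $(X,rD)$. The first step of $f$ must contract the unique exceptional $(-1)$-curve. Over the resulting model this curve has coefficient $3r-1>r$, respectively $r(m+1)-1>r$.
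\end{ex}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
Assume that $s\leq r$ satisfy none of (a)--(c). Then $s\geq\frac6{11}$, or $s\geq\frac25$ and $r\geq\frac23$, or $s\geq\frac13$ and $r=1$. These cases are covered by Example \ref{ex:uniform}(i), (ii) and (iii). The remaining assertions follow from Examples \ref{ex:uniform}(i),(iv) and \ref{ex:intermediate}.
\end{proof}

\subsection{Arbitrary boundaries}

\begin{ex}[Extremal singular surfaces]\label{ex:An}
Fix $k\geq1$ and $0\leq l\leq k$, and put $n=k+l$. Let $w_0+w_1+\ldots+w_{n+1}$ be the chain of $(-2)$-curves over a toric point $o$ of type $\mathrm A_{n+2}$. Let $Y$ be the blowup of $w_k\cap w_{k+1}$, let $F$ be the new curve and $C$ a curvette of $F$. Let $X$ be the contraction of $w_1+\ldots+w_n$.

\smallskip
(i) Assume that $\rho_k\leq r<\frac12$ and $\rho_{l+1}<r$. If $r\leq\rho_{k+1}$, we modify the construction: $o$ is of type $\mathrm A_{n+1}$ and $w_0$ is a curvette of $w_1$. Put
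\[
B=d_kw_0+d_lw_{n+1}+\mu C,\qquad d_j=(2j+1)r-j,\qquad \mu=1-\min(r,\rho_{k+1})-\rho_{l+1}.
\]
Then $0\leq d_k,d_l\leq r$ and $0<\mu\leq\frac13<r$. By \eqref{eq:twig}, on either side of $F$ the coefficients of $B_Y$ start with $x_{w_k}=x_{w_{k+1}}=r$ and decrease by $1-2r$ at each step. So $(X,B)$ is $(1-r)$-lc.

We claim that $\ov B_Y$ has the following coefficients. On $F$ the coefficient is $0$. On $w_{k+1},\ldots,w_{n+1}$ the coefficients are $\frac{l+1}{2l+3},\ldots,\frac1{2l+3}$. On $w_k,\ldots,w_0$ they are $\frac{k+1}{2k+3},\ldots,\frac1{2k+3}$ if $r>\rho_{k+1}$, and they are those of $B_Y$ otherwise. Indeed, with these coefficients the log canonical divisor is trivial on the exceptional curves $w_i$ by \eqref{eq:twig}, and on $F$ by the choice of $\mu$. Since $d_j-\frac1{2j+3}=(2j+1)(r-\rho_{j+1})$, the morphism $\psi$ is an MMP run of the second kind. Formula \eqref{eq:jump} holds with $\delta=2r+\mu-1$, so
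\[
x'_{w_k}=r+\frac{k(2l+1)}{k+l+1}\Bigl((r-\rho_{k+1})_++(r-\rho_{l+1})\Bigr).
\]

(ii) Assume that $r\geq\frac12$ and $k=l$. Put $B=r(w_0+w_{n+1})+\frac1{2k+3}C$. By \eqref{eq:twig} the pair $(X,B)$ is $(1-r)$-lc. As in (i), $\bar x_F=0$ and $\bar x_{w_0}=\bar x_{w_{n+1}}=\frac1{2k+3}$, so $\psi$ is an MMP run of the second kind. On $X'$ the divisor $w_0+w_{n+1}$ has order $1$ along $w_k$, and $C$ has order $\gamma_k=k$. Hence
\[
x'_{w_k}=r+\frac{k}{2k+3}.
\]
\end{ex}

\begin{ex}[Extremal smooth surfaces]\label{ex:A2}
Let $\frac12\leq r\leq\frac45$ and let $a,b$ be coprime positive integers with $1\leq\frac ab\leq\frac32$. Assume that $a=b$ or $r\geq\frac8{13}$. Let $X'$ be the minimal resolution of a toric point $o$ of type $\mathrm A_2$, with exceptional curves $E_1,E_2$. Let $X=Y$ be obtained by blowing up nodes over $E_1\cap E_2$ until $v_{a,b}$ appears, and let $C$ be a curvette of $v_{a,b}$. Put
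\[
B=rT+\theta C,\qquad\theta=\frac{1+r}{a+2b}\leq r .
\]
Then $(X,B)$ is log smooth and $(1-r)$-lc.

On $X'$ we have $C\cdot E_1=a$, $C\cdot E_2=b$ and $\ord_{v_{i,j}}(C)=\min(bi,aj)$. So $c_1=\frac\theta3(2a+b)$ and $c_2=\frac{1+r}3$. The inequality $c_1\leq r$ reads $r\geq\frac{2a+b}{a+5b}$, and it holds by our assumptions. Put $\ell(i,j)=\ld(v_{i,j};\ov X,\ov B)$. Then
\[
\ell(i,j)=(1-c_1)i+(1-c_2)j-\theta\min(bi,aj)\geq\eps j-\frac{2r-1}{3}(i-j).
\]
For $i\leq j$ this gives $\ell\geq\eps$. For $j<i\leq\frac32j$ we have $j\geq2$, so $\ell\geq j(\eps-\frac{2r-1}6)\geq\eps$, because $r\leq\frac45$. On the cone $i\geq\frac32j$ the function $\ell$ is linear. The lattice points of this cone are generated by $(1,0)$, $(3,2)$ and their midpoint $(2,1)$. Since $\ell(1,0)=1-c_1\geq\eps$, we get $\ell\geq\eps$ there, too. Thus $\psi$ is an MMP run of the second kind. Finally,
\[
\ld(v_{a,b};X',B')=\eps(a+b)-\theta ab=L(a,b).
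\]
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The plane with a line of coefficient $r$ shows that $\Phi(r)\geq\Phi_\can(r)\geq r$.

(1) For $r<\frac12$ the upper bound follows from Propositions \ref{prop:smooth_half} and \ref{prop:singular}. A nonzero term of the maximum in \eqref{eq:Phi} has $k\geq1$ and $\rho_{l+1}<r$, so it is realized by Example \ref{ex:An}(i). For $r=\frac12$ the same propositions give $\tcf(X',B')<1$. Letting $k\to\infty$ in Example \ref{ex:An}(ii) we get $\Phi(\frac12)=1$, and $\Phi(r)=\infty$ for $r>\frac12$. For $r\leq\frac13=\rho_1$ all terms in \eqref{eq:Phi} vanish, and for $r>\frac13$ the term with $(k,l)=(1,0)$ is positive.

(2) If $X$ is canonical then all critical points are smooth by Lemma \ref{lem:blocks}. So the upper bounds follow from Propositions \ref{prop:smooth_half} and \ref{prop:smooth}.

Let $\frac12<r<\frac1{\sqrt2}$. By Remark \ref{rem:L} we have $r<1-L_{\min}<1$. We check that $L_{\min}$ is attained at a pair allowed in Example \ref{ex:A2}. The function $L(t,1)$ is convex. Its derivative equals $\frac{11\eps-4}9$ at $t=1$ and $\frac{57\eps-16}{49}>0$ at $t=\frac32$. If $r\leq\frac7{11}$ then $L(t,1)$ is non-decreasing for $t\geq1$, so $L_{\min}=L(1,1)$. Let $r>\frac7{11}$, so in particular $r>\frac8{13}$. A pair with $\frac ab>\frac32$ is not minimal: if $b\geq2$ then $L(a,b)>L(3,2)$, and if $b=1$ then $L(a,b)\geq L(2,1)=\frac32L(1,1)$. This proves \eqref{eq:Phican}.

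If $\frac1{\sqrt2}<r\leq\frac45$ then by \eqref{eq:L} we have $L(a,b)<0$ for $\frac ab$ close to $\sqrt2$. The model in Example \ref{ex:A2} is then not log canonical. Since $\Phi_\can$ is non-decreasing, it is infinite for all $r>\frac1{\sqrt2}$.

(3) If $r\leq\frac13$ and $(X,B)$ is $(1-r)$-dlt then $\cf(X)<\frac13$. So $X$ is canonical in both cases, and the claim follows from Lemma \ref{lem:blocks} and Proposition \ref{prop:smooth_half}.

It remains to prove the last sentence of the theorem. The pairs in Example \ref{ex:A2} are log smooth. If in Example \ref{ex:An} or \ref{ex:A2} we slightly decrease the coefficient of $C$, then $\bar x$ strictly decreases on all curves contracted by $\psi$. So $\psi$ becomes a run of the first kind, while the computed value of $x'$ changes arbitrarily little.
\end{proof}

\end{document}
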